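# Stabilising skew products over superattracting cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birkett proved that a skew product on a ruled surface becomes algebraically stable after finitely many blowups if its base map has no superattracting cycle. We obtain the same conclusion when every superattracting cycle has local degree larger than the relative degree of its return map. This bound is optimal for fixed points. For fibres of positive genus no hypothesis is needed. Allowing rational singularities, we then give necessary and sufficient conditions for an arbitrary skew product on a complex ruled surface to have a stable model.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. Let $X$ be a projective surface and $h:X\dashrightarrow B$ a dominant map to a smooth projective curve, with irreducible general fibre. We call $X$ *ruled* if this fibre is rational.

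A *skew product* is a dominant rational map $f:X\dashrightarrow X$ with $h\circ f=g\circ h$ for some $g:B\to B$. Its *relative degree* is $d=\deg f/\deg g$. It is (algebraically) *stable* on $X$ if $(f^n)^*=(f^*)^n$ on $N^1(X)_{\mathbb Q}$ for all $n$.

Write $e_b$ for the local degree of $g$ at $b$. For a cycle of $g$, write $r$ for its period and $e$ for the product of the $e_b$ along it. The cycle is *superattracting* if $e\ge2$.

### Previous results

Stable models exist for birational surface maps [DF] and for an iterate of a polynomial map of $\mathbb C^2$ of small topological degree [FJ3]. Monomial maps are treated in [Fv, JW], and non-invertible germs in [GR]. DeMarco and Faber [DeF] treated skew products with $g=\mathrm{id}$, using singular models. The best general result on skew products known to me is the following.

**Theorem (Birkett [B1]).** *If $X$ is ruled and $g$ has no superattracting cycle, there is a birational morphism $\hat X\to X$ with $\hat X$ smooth and $f$ stable on $\hat X$.*

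Birkett also gave one skew product, with a superattracting fixed point in the base, that has no stable model. His hypothesis excludes every polynomial $g$ of degree at least $2$. The non-Archimedean dynamics over a superattracting point is studied in [B2, NZ, DFR], but I know of no general stabilisation theorem in that setting.

### New results

**Theorem A.** *Let $f$ be a skew product. If $X$ is ruled, assume that every superattracting cycle of $g$ satisfies $e>d^{\,r}$. If the fibres have positive genus, assume nothing. Then there is a birational morphism $\hat X\to X$ with $\hat X$ smooth and $f$ stable on $\hat X$.*

The conclusion is exactly Birkett's: the model is smooth and no iterate is taken. The proof uses neither his theorem nor Fatou–Julia theory. For fixed points the inequality cannot be weakened.

**Proposition B.** *Let $g:\mathbb P^1\to\mathbb P^1$ have a fixed point of local degree $e$, where $2\le e\le d$. Then some skew product over $g$ of relative degree $d$ is stable on no smooth surface dominating $\mathbb P^1\times\mathbb P^1$.*

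The next theorem makes no assumption on $g$ or $d$. A *model* is a normal projective surface birational to $X$ on which $h$ is a morphism. Models of ruled surfaces have rational singularities, so they are $\mathbb Q$-factorial and stability makes sense on them.

Each fibre component $v$ of a model is a point of a Berkovich space $V$ on which $f$ acts (see §2). Call $v$ **erratic** if both of the following hold:

- its base point eventually lands on a superattracting cycle;
- its orbit does not converge to a periodic orbit, that is, $(f^{nP}(v))_n$ converges for no $P\ge1$.

**Theorem C.** *Let $k=\mathbb C$, let $X$ be a ruled model, and let $f$ be any skew product.*

1. *$f$ is stable on a model dominating $X$ if and only if no fibre component of $X$ is erratic.*
2. *$f$ is stable on some model if and only if only finitely many fibre components of $X$ are erratic.*
3. *Every model is dominated by a stable model if and only if, on every smooth model $Y$, the sequence $(f^n)^*\in\operatorname{End}N^1(Y)_{\mathbb Q}$ satisfies a linear recurrence.*

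Erratic points are the same for $f$ and its iterates. So in (1) and (2), if an iterate can be stabilised, then so can $f$.

**Corollary D.** *In the setting of Theorem C, every model is dominated by a stable model in each of these cases:*

1. *every superattracting cycle has $e\ge d^{\,r}$;*
2. *$f(x,y)=(g(x),Q(x,y))$ with $Q\in\mathbb C(x)[y]$, for arbitrary $g$ and $d$.*

*Moreover, $f$ is stable on some model if every superattracting cycle with $e<d^{\,r}$ is totally invariant under $g$. This applies to every skew product over a polynomial with no periodic critical point in $\mathbb C$.*

The models in Theorem C and Corollary D may be singular. Proposition B with $g=x^d$ shows that this is unavoidable.

**Sources of ideas.** The valuative framework is that of Favre–Jonsson, DeMarco–Faber and Birkett. Our traps are a variant of the F-domains of [DeF] and the persistent F-disks of [B1]. The monotonicity of multiplicities when $e=1$ is used in [B1], and the contraction for small relative degree appears in [B2]. Proposition B is modelled on monomial examples in [Fv, JW]. The failure of linear recurrences as an obstruction to stability goes back to [HP].

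## 2. Preliminaries

### 2.1 Valuations

A model is *snc* if it is smooth and its fibres have simple normal crossing support. Let $\mathcal C$ be the generic fibre of a model.

For $b\in B$ with local parameter $x$, let $V_b$ be the Berkovich analytification of $\mathcal C$ over $k((x))$. Its points are semivaluations with $v(x)=1$. Put $V=\bigsqcup_bV_b$.

We identify a fibre component $E$ of multiplicity $m(E)$ with the *divisorial* point $\operatorname{ord}_E/m(E)$. Let $\Gamma(Y)\subset V$ be the set of fibre components of a model $Y$. We use the following standard facts [Be, BN, CTT, FJ1, B2].

**(F1)** $V_b$ is compact Hausdorff, connected and locally connected. A vertical $\mathbb Q$-divisor $D$ on an snc model defines a function $v\mapsto v(D)$. These functions separate points and define the topology.

**(F2)** The components of $V\setminus\Gamma(Y)$ are the open sets $U(z)$ of semivaluations centred at closed points $z\in Y$. The boundary of $U(z)$ is the set of fibre components through $z$.

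If $Y$ is snc, the dual graphs of its fibres embed in $V$ as the *skeleton* $\Sigma_Y$, and there is a retraction $\operatorname{ret}_Y:V\to\Sigma_Y$. For $D$ on $Y$, the function $v(D)$ factors through $\operatorname{ret}_Y$ and is affine on edges. Points of skeleta are called *quasi-monomial*.

**(F3)** $f$ induces continuous, open, surjective, finite-to-one maps $V_b\to V_{g(b)}$, with
$$f(v)(D)=v(f^*D)/e_b,$$
where the pullback is taken on a model resolving $f$. The point $f(v)$ is divisorial, or quasi-monomial, if and only if $v$ is. The map $f:Y\dashrightarrow Y'$ is regular at $z$ if and only if $f(U(z))\cap\Gamma(Y')=\emptyset$. In that case $f(U(z))\subset U(f(z))$.

**(F4)** $V_b$ is the Galois quotient of the analytification of $\mathcal C$ over the completed algebraic closure $\mathbb K$ of $k((x))$. The canonical path metric over $\mathbb K$ induces a path metric $\operatorname{dist}$ on quasi-monomial points. An edge between components of multiplicities $m,m'$ has length $1/\operatorname{lcm}(m,m')\le1$. Each function $v(D)$ is Lipschitz.

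The map $f$ lifts to $\sigma\circ R$. Here $R:\mathcal C\to g^*\mathcal C$ is the degree $d$ morphism induced by $f$, and $\sigma$ is a homeomorphism dividing distances by $e_b$. On segments, $R$ is piecewise linear with positive integer slopes bounded by its local degree. In particular $f$ is $(d/e_b)$-Lipschitz.

### 2.2 The stability criterion

We need the usual criterion on singular surfaces too.

**Lemma 1.** *For a $\mathbb Q$-factorial model $Y$, the following are equivalent:*

- *(a) $f$ is stable on $Y$;*
- *(b) if $f$ contracts a curve to a point $z$, then all iterates of $f$ are regular at $z$;*
- *(c) no iterate of $f$ contracts a curve to an indeterminacy point of $f$.*

*Proof.* Let $\varphi,\psi$ be dominant rational self-maps of $Y$, and let $I(\psi)$ be the indeterminacy set of $\psi$. Choose a resolution $\pi:Y'\to Y$ such that $\psi'=\psi\circ\pi$ is a morphism.

For a divisor $H$, the divisor $\Delta_H=\pi^*\psi^*H-\psi'^*H$ is supported on $\pi^{-1}(I(\psi))$. If $H$ is ample, the negativity lemma shows that $\Delta_H$ is effective with exactly this support.

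The coefficient of a curve $E$ in $\varphi^*\psi^*H-(\psi\circ\varphi)^*H$ is $(\varphi_*\operatorname{ord}_E)(\Delta_H)$. A nonzero effective divisor is not numerically trivial. Hence $(\psi\circ\varphi)^*=\varphi^*\psi^*$ if and only if $\varphi$ contracts no curve into $I(\psi)$. Apply this to $(\varphi,\psi)=(f,f^n)$ and to $(f^n,f)$. ∎

Contracted curves are vertical. By (F3) and (b), $f$ is stable on $Y$ if there is a set $W\subset V\setminus\Gamma(Y)$ such that
$$f(W)\subset W,\qquad U(z)\subset W\ \text{ whenever $f$ contracts a curve of $Y$ to $z$.}\tag{1}$$

### 2.3 Infinitely near points

Until the end of §5 we assume that $X$ is snc, as we may for Theorem A.

A *point over $X$* is a closed point of $X$ or an infinitely near point. Such a point $p$ lies on the snc model obtained by blowing up its predecessors. It has an exceptional divisor $E_p$, a multiplicity $m(p)=m(E_p)$, and an open set $U(p)$. Write $p\preceq q$ if $q$ is equal or infinitely near to $p$. Then
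$$p\preceq q\iff U(q)\subset U(p)\iff E_q\in U(p).$$

Every divisorial point outside $\Gamma(X)$ equals $E_p$ for a unique $p$. We call these points *exceptional* and order them by $\preceq$ as well. Smooth models dominating $X$ correspond to finite sets of exceptional points closed under taking predecessors.

A point over $X$ is *free* if it lies on one fibre component, and *satellite* if it lies on two. If $q$ is an immediate successor of $p$, then $m(q)=m(p)$ when $q$ is free, and $m(q)>m(p)$ otherwise.

The *centres* of $v\in V$ are the points $p$ with $v\in U(p)$. If $Y\to X$ is snc, then $v\in\Sigma_Y$ if and only if all free centres of $v$ are blown up in $Y$. If $v$ is not quasi-monomial, the sets $U(p)$ for its free centres $p$ form a neighbourhood basis of $v$. Each has one boundary point.

Let $p$ be free, with formal coordinates $(s,t)$ in which the fibre is $s=0$. Let $p=p_1\prec p_2\prec\cdots$ be the successive points on the branch $t=0$. They are all free. Let $\nu_\tau$ be the monomial valuation with $\nu_\tau(t)/\nu_\tau(s)=\tau>0$. Then:

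- the last free centre of $\nu_\tau$ is $p_{\lceil\tau\rceil}$;
- the valuations with last free centre $p$ are exactly the $\nu_\tau$ with $0<\tau\le1$.

## 3. Traps and chains

A **trap** is a union $W$ of sets $U(p)$, with $p$ over $X$, such that $f(W)\subset W$.

A **chain** is an infinite sequence $(w_n)$ of distinct exceptional points such that each $f(w_n)$ is exceptional and $w_{n+1}\preceq f(w_n)$.

**Proposition 2.** *Let $B_0\subset B$ satisfy $g^{-1}(B_0)=B_0$, and suppose that every chain over $B_0$ meets a trap. Then there are an snc model $\hat X\to X$ and a trap $W$ over $B_0$, disjoint from $\Gamma(\hat X)$, such that (1) holds for all curves of $\hat X$ over $B_0$. If $B_0=B$, then $f$ is stable on $\hat X$.*

*Proof.* Work over $B_0$. Let $W$ be the union of all traps, which is itself a trap.

Form a directed graph on the exceptional points outside $W$, with an arrow $w\to w'$ when $w'\preceq f(w)$. Each vertex has finitely many outgoing arrows. Call a vertex $w$ a *source* if $w\preceq f(E)$ for some contracted curve $E$ of $X$. There are finitely many sources.

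Let $S$ be the set of vertices reachable from the sources, including the sources. If $S$ were infinite, König's lemma would give an infinite path without repeated vertices. That path would be a chain avoiding $W$. So $S$ is finite.

A predecessor of a point outside $W$ is outside $W$. Hence $S$ is closed under predecessors, and there is an snc model $\hat X$ with $\Gamma(\hat X)=\Gamma(X)\cup S$. This set is disjoint from $W$.

Suppose $f$ contracts $E\in\Gamma(\hat X)$ to $z\in\hat X$. Then $E_z\preceq f(E)$ and $E_z\notin S$. By the definition of $S$, this forces $E_z\in W$, and so $U(z)\subset W$. ∎

## 4. A normal form at free points

A *critical branch* is a formal branch, at a given fibre, of a horizontal curve along which $f$ is ramified. Each fibre has finitely many. A point over $X$ is *critical* if it lies on the strict transform of a critical branch.

Write $f:p\to q$ if $f$, as a map between the surfaces carrying $p$ and $q$, is regular at $p$ with value $q$. Resolving indeterminacy shows that, for a fixed target model, $f$ is regular at all but finitely many points over $X$.

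**Lemma 3.** *Fix $b\in B$. For all but finitely many free points $p$ over $b$, there is a free point $q$ with $f:p\to q$ and*
$$f^*s'=s^\alpha,\qquad f^*t'=s^\beta t^\ell .$$
*Here $(s,t)$ and $(s',t')$ are formal coordinates at $p$ and $q$ in which the fibres are $s=0$ and $s'=0$, and $\alpha,\ell\ge1$, $\beta\ge0$. If $p$ is not critical, one can take $\ell=1$ and $\beta<\alpha$.*

*Proof.* Suppose first that $p$ is not critical. We may assume that $f$ is regular at $p$ as a map to $X$. The points $q$ with $f:p\to q$ are centres of $f(E_p)$, so there is a last one. For this $q$, the ideal generated by $f^*\mathfrak m_q$ is not principal. Otherwise $f$ would lift to the blowup of $q$.

An equation of a fibre component at $q$ pulls back to a unit times a power of $s$. If $q$ were satellite, the ideal would therefore be principal. So $q$ is free. After extracting a root of a unit, we have $f^*s'=s^\alpha$ and $f^*t'=\phi(s,t)$.

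The Jacobian vanishes only on $s=0$, so $\partial\phi/\partial t=s^\beta\cdot\text{unit}$. Integrating in characteristic $0$ gives
$$\phi=\phi(s,0)+s^\beta t\cdot\text{unit}.$$
If $\phi(s,0)$ had order at most $\beta$, then $\phi$ would be a unit times a power of $s$, and the ideal would be principal. Hence $\phi/s^\beta$ is a coordinate, which we take as the new $t$. Non-principality now gives $\beta<\alpha$.

Next consider a critical branch $c$. Choose a free point $q$ at which $f(c)$ is smooth and transverse to the fibre, with equation $t'=0$. All but finitely many points $p$ on $c$ have the following properties:

- $p$ is free and $f:p\to q$;
- $c$ is smooth and transverse to the fibre at $p$, with equation $t=0$;
- no other horizontal branch of $f^*t'=0$ passes through $p$.

Then $f^*s'$ and $f^*t'$ have the required form up to units, which we absorb into $s$ and $t$. ∎

Call $p$ *good* if it is free and is not one of the finitely many exceptions in its fibre.

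Suppose $w$ has a good last free centre $p$. Then $w=\nu_\tau$ with $0<\tau\le1$, and $f(w)=\nu_{(\beta+\ell\tau)/\alpha}$ at $q$. Let $q=q_1\prec q_2\prec\cdots$ be the points on $t'=0$. The last free centre of $f(w)$ is
$$q_j,\qquad j=\Big\lceil\frac{\beta+\ell\tau}{\alpha}\Big\rceil,\qquad\text{with}\quad m(q_j)=\frac{e_b\,m(p)}{\alpha}.\tag{2}$$

**Corollary 4.** *Let $(w_n)$ be a chain or an orbit. Suppose that, for large $n$, $w_n$ has a last free centre $p_n$ that is good and not critical. Then $f(U(p_n))\subset U(p_{n+1})$ for large $n$. In particular the sequence meets a trap.*

*Proof.* In (2) we have $j=1$, so $q$ is the last free centre of $f(w_n)$. Since $p_{n+1}$ is a free centre of $f(w_n)$, we have $p_{n+1}\preceq q$. Thus $f(U(p_n))\subset U(q)\subset U(p_{n+1})$. ∎

## 5. Proof of Theorem A

### 5.1 Cycles that are not superattracting

**Proposition 5.** *Every chain over a cycle with $e=1$ meets a trap.*

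*Proof.* Since every $e_b$ on the cycle is $1$, the integer $m(f(w))$ divides $m(w)$. So $m(w_n)$ is non-increasing.

Satellite blowups strictly increase multiplicity. Hence only finitely many divisorial points of bounded multiplicity over the cycle have a given last free centre, or have none. So for large $n$, $w_n$ has a last free centre $p_n$, and each point occurs as $p_n$ only finitely often. In particular $p_n$ is eventually good.

Let $p'_n$ be the last free centre of $f(w_n)$. Then $p_{n+1}\preceq p'_n$, and (2) gives
$$m(p_{n+1})\le m(p_n')=m(p_n)/\alpha_n .$$
Thus, for large $n$, we have $\alpha_n=1$ and $m(p_{n+1})=m(p_n')$. The second equality means that all points between $p_{n+1}$ and $p_n'$ are free.

*Claim.* For large $n$ and each free immediate successor $z$ of $p_n$, there is a free immediate successor $z'$ of $p_{n+1}$ with $f(U(z))\subset U(z')$.

Use the coordinates of Lemma 3, in which $f=(s,s^\beta t^\ell)$. There is $a\in k$ such that $v(t-as)>v(s)$ for all $v\in U(z)$. So every $v'\in f(U(z))$ satisfies
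$$v'\big(t'-a^\ell s'^{\,\beta+\ell}\big)>(\beta+\ell)\,v'(s').$$
Therefore $f(U(z))\subset U(z'')$ for a free immediate successor $z''$ of $q_{\beta+\ell}$. By (2),
$$p_{n+1}\preceq p'_n\preceq q_{\beta+\ell}\prec z'',$$
and every point from $p_{n+1}$ to $z''$ is free. Take $z'$ to be the immediate successor of $p_{n+1}$ among them. This proves the claim.

If $p_n$ is eventually non-critical, Corollary 4 applies. Otherwise some critical branch $c$ passes through infinitely many $p_n$. Choose large $n<n'$ with $p_n\prec p_{n'}$ on $c$. The immediate successor $z_n$ of $p_n$ on $c$ is then free.

The claim gives points $z_{n+1},\dots,z_{n'}$ with $f(U(z_i))\subset U(z_{i+1})$ and
$$U(z_{n'})\subset U(p_{n'})\subset U(z_n).$$
So $U(z_n)\cup\dots\cup U(z_{n'-1})$ is a trap, and it contains $w_{n'}$. ∎

### 5.2 Chains with a quasi-monomial limit

Call a cycle of $g$ *contracting* if the maps $f:V_b\to V_{g(b)}$ along it have Lipschitz constants whose product $\lambda$ is less than $1$.

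**Lemma 6.** *Let an iterate $F$ of $f$ fix a quasi-monomial point $\xi$ that is not divisorial. Then $F$ fixes a segment around $\xi$ pointwise, and no $F$-orbit of divisorial points converges to $\xi$.*

*Proof.* The point $\xi$ lies inside the edge of a node $y$ of an snc model $Y$. Let $E$ be a component through $y$, and put $\theta(v)=v(E)$. Then $\theta(\xi)$ is irrational.

Blow up centres of $\xi$ until we reach a node $z$ with $F:z\to y$. Then $U(z)=\{v\in U(y):\theta(v)\in J\}$ for an open interval $J$. The equations of the two components at $y$ pull back to monomials times units. So on $U(z)$ we have $\theta\circ F=a\theta+a'$ with $a,a'\in\mathbb Q$.

Evaluating at $\xi$ gives $a=1$ and $a'=0$. Thus $F(U(z))\subset U(z)$, and $\theta$ is constant on orbits in $U(z)$. As $\theta$ is rational on divisorial points, the second assertion follows.

The exponent matrix of the two monomials is invertible, because $\theta\circ F$ is not constant. So $F$ maps the edge of $z$ into the edge of $y$. Since it preserves $\theta$, it fixes the edge of $z$ pointwise. ∎

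**Lemma 7.** *Let a chain $(w_n)$ over a cycle converge to a periodic orbit of quasi-monomial points. Assume that the cycle is contracting, or that $w_{n+1}=f(w_n)$ for all $n$. Then the chain meets a trap whose boundary is a finite set of divisorial points.*

*Proof.* By Lemma 6, the limit orbit is a periodic sequence of divisorial points $E_n$. Let $Y\to X$ be an snc model containing them.

On any fixed snc model dominating $Y$, we have $w_n(E_n)>0$ and $w_n\ne E_n$ for large $n$. So $w_n$ is centred at a closed point $z_n$ of the curve $E_n$. For large $n$, the points $w_{n+1}$ and $f(w_n)$ have the same centre on $Y$, because $w_{n+1}\notin\Gamma(Y)$. Using a model that resolves $f$, we get
$$z_{n+1}=f|_{E_n}(z_n)\qquad\text{for large }n.$$

Suppose the pairs $(E_n,z_n)$ are eventually all distinct. Then $f:Y\dashrightarrow Y$ is regular at $z_n$ for all $n$ beyond some $N$, and $\bigcup_{n\ge N}U(z_n)$ is the required trap.

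Otherwise, after discarding initial terms, the pairs are periodic, say of period $P$. Blowing up, we may assume that each $z_n$ is a node of $Y$, where $E_n$ meets a component $E_n'$. Let $m_n,m_n'$ be the two multiplicities, and put $\theta_n(v)=v(E'_n)$.

Blow up $j$ times at $z_n$, following $E_n$. The resulting node on $E_n$ has open set
$$A_n(j)=\Big\{v\in U(z_n):\ \theta_n(v)<\frac1{jm_n+m_n'}\Big\}.$$
For fixed $j$, we have $w_n\in A_n(j)$ for all large $n$.

For large $j$, the map $f$ is regular at this node with value $z_{n+1}$. The equation of $E'_{n+1}$ pulls back to a unit times a monomial that does not vanish on $E_n$. Hence there is a periodic sequence $\mu_n>0$ with
$$\theta_{n+1}\circ f=\mu_n\theta_n\quad\text{on }A_n(j).$$

We claim that $\mu=\mu_0\cdots\mu_{P-1}$ is less than $1$. If the chain is an orbit, this follows from $0<\theta_n(w_n)\to0$. If the cycle is contracting, fix $i$ and take $v$ on the edge of $z_0$, close enough to $E_0$. The function $\theta_0$ is Lipschitz, and along that edge it is proportional to the length from $E_0$. So
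$$\mu^i\theta_0(v)=\theta_0(f^{iP}v)\le C\lambda^i\theta_0(v),$$
with $C$ independent of $i$. This gives $\mu<1$.

We can therefore choose periodic $\varepsilon_n>0$ with $\mu_n\varepsilon_n<\varepsilon_{n+1}$. For large $M$, choose periodic integers $j_n$ with $j_nm_n+m'_n=M/\varepsilon_n+O(1)$. Then $f(A_n(j_n))\subset A_{n+1}(j_{n+1})$. The union of these finitely many sets is the required trap. ∎

### 5.3 Contracting cycles

**Proposition 8.** *Every chain over a contracting cycle meets a trap.*

*Proof. Step 1: the chain is bounded.* Let $o\in\Gamma(X)$ and $E_p\preceq v$ lie over the same point of $B$. Every path from $o$ to $v$ meets $\partial U(p)$, and each point of $\partial U(p)$ is within distance $1$ of $E_p$. So
$$\operatorname{dist}(o,E_p)\le\operatorname{dist}(o,v)+1.$$

Choose a periodic sequence $o_n\in\Gamma(X)$ with $o_n$ in the fibre of $w_n$, and put $\rho_n=\operatorname{dist}(o_n,w_n)$. Then $\rho_{n+1}\le L_n\rho_n+C$, where the $L_n$ are the Lipschitz constants. Thus $\rho_{n+r}\le\lambda\rho_n+C'$, and $(\rho_n)$ is bounded.

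*Step 2: the chain converges to a periodic orbit.* Fix a vertical divisor $D$ and $\varepsilon>0$. By blowing up nodes, choose an snc model $Y\to X$ carrying $D$ on which $v(D)$ varies by less than $\varepsilon$ along each edge. It then varies by less than $\varepsilon$ on each $U(z)$ with $z\in Y$.

For large $n$, the points $w_{n+1}$ and $f(w_n)$ lie in the same $U(z)$. Hence $w_{n+1}(D)-f(w_n)(D)\to0$. By (F3) and induction,
$$w_{n+j}(D)-f^j(w_n)(D)\to0\qquad\text{for each fixed }j.$$
By Step 1, as $n,n'\to\infty$ with $n\equiv n'\pmod r$,
$$|w_{n+jr}(D)-w_{n'+jr}(D)|\le o(1)+C_D\lambda^j.$$
As $j$ is arbitrary, $(w_{nr+i}(D))_n$ is Cauchy. By (F1), $w_{nr+i}$ converges to a point $\xi_i$, and $f(\xi_i)=\xi_{i+1}$.

*Step 3: conclusion.* Suppose the chain meets no trap. By Corollary 4, for infinitely many $n$ the last free centre of $w_n$ is absent, not good, or critical.

Far along a critical branch, successive exceptional divisors are joined by edges of one fixed positive length. So Step 1 allows only finitely many critical points to occur as last free centres. Hence infinitely many $w_n$ lie in a single skeleton.

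That skeleton is closed, so the $\xi_i$ are quasi-monomial. Lemma 7 now gives a contradiction. ∎

### 5.4 End of the proof

We first check that every superattracting cycle is contracting.

- If $X$ is ruled, this follows from $e>d^{\,r}$ and (F4).
- If $\mathcal C$ has genus at least $2$, then $d=1$ by Riemann–Hurwitz, and (F4) applies again.
- If $\mathcal C$ has genus $1$, the Jacobians of $\mathcal C$ and $g^*\mathcal C$ are isogenous. Over a function field of characteristic $0$, isogenous elliptic curves have $j$-invariants of equal degree [GP]. So $\deg j=\deg(j\circ g)$. A superattracting cycle forces $\deg g\ge2$, so $j$ is constant. Over $\mathbb K$, the map $R$ is then a translation composed with an étale endomorphism of an elliptic curve defined over $k$. It maps residue discs isomorphically, so all its slopes are $1$. Hence $f$ is $(1/e_b)$-Lipschitz.

Now take any chain. If its base orbit is infinite, then $f:X\dashrightarrow X$ is regular along the fibres over a tail of that orbit. The union of the sets $U(z)$, for $z$ in those fibres, is a trap meeting the chain.

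Otherwise a tail of the chain lies over a cycle, and Proposition 5 or Proposition 8 applies. So every chain meets a trap, and Proposition 2 proves Theorem A. ∎

## 6. Proof of Proposition B

Put the fixed point at $x=0$, and set
$$f(x,y)=\Big(g(x),\ \frac{x}{y^{e}}\Big(\frac{y-1}{y-2}\Big)^{d-e}\Big).$$
This has relative degree $d$. For $\tau\in\mathbb Q$, let $\nu_\tau$ be the monomial valuation with $\nu_\tau(x)=1$ and $\nu_\tau(y)=\tau$.

The two components of $f$ have values $e$ and $1-e\tau$, and their initial forms are algebraically independent. Hence $f(\nu_\tau)=\nu_{1/e-\tau}$, and $f^2$ fixes every $\nu_\tau$.

Suppose $f$ is stable on a smooth $Y$ dominating $\mathbb P^1\times\mathbb P^1$. The set $S=\{\tau:\nu_\tau\in\Gamma(Y)\}$ is finite and contains $0$. It has two closure properties.

- If $\tau\in S$, then $1/e-\tau\in S$. Otherwise $f$ contracts $\nu_\tau$ to a point $z$ with $\nu_\tau\in f(U(z))$, and $z$ is an indeterminacy point.
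- If $\tau\in S$ is positive, then $\lceil\tau\rceil\in S$. If it is negative, then $\lfloor\tau\rfloor\in S$. This follows from smoothness and §2.3.

From $0\in S$ we get $1/e\in S$, and then $1\in S$. If an integer $n\ge1$ lies in $S$, then so do, in turn,
$$1/e-n,\qquad -n,\qquad n+1/e,\qquad n+1.$$
So $S$ is infinite, a contradiction. ∎

## 7. Proof of Theorem C

From now on $k=\mathbb C$, and $X$ is a ruled model, possibly singular. Chains, traps and centres refer to a fixed snc model dominating $X$.

### 7.1 Facts used in the ruled case

Each $V_b$ is a tree. Its non-quasi-monomial points are ends, divisorial points are dense in every segment, and $f$ is piecewise injective on segments.

By Artin's contraction criterion [A], adding or removing finitely many divisorial points from $\Gamma(X)$ gives $\Gamma(Y)$ for a model $Y$, provided no fibre becomes empty.

Let $F$ be an iterate of $f$ whose base map fixes $b$. For such an $F$, we write $e$ for the local degree of its base map at $b$, and $\delta$ for its relative degree. On the Berkovich line over $\mathbb K$, it lifts to $\tilde F=\sigma\circ R$, where $R\in\mathbb C((x))(y)$ has degree $\delta$.

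Let $T\subset V_b$ be the union of the segments joining the Gauss point to the finitely many critical branches of $F$. In residue characteristic $0$, the map $R$ has local degree $1$ outside the convex hull of its critical points [Fa]. So
$$\operatorname{dist}(Fv,Fw)\le\begin{cases}e^{-1}\operatorname{dist}(v,w)&\text{if $[v,w]$ meets $T$ in at most one point,}\\ \delta e^{-1}\operatorname{dist}(v,w)&\text{always.}\end{cases}\tag{3}$$

Call a sequence *recurrent* if it eventually satisfies a linear recurrence with constant coefficients. The Skolem–Mahler–Lech theorem (SML) says that the zero set of a recurrent complex sequence is eventually periodic.

We also use the following theorem.

**Theorem (Gignac–Ruggiero [GR, Theorem A]).** *Let $F$ be a dominant non-invertible holomorphic self-map of a normal surface germ that is not a cusp. Every modification of the germ is dominated by one on which, for each exceptional prime divisor $E$, the image $F^n(E)$ is an indeterminacy point of the lift of $F$ for only finitely many $n$.*

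### 7.2 Two lemmas on fixed points

**Lemma 9.** *Let $F$ be an iterate of $f$, and let a divisorial orbit $v_n=F^n(v)$ converge to a point $\xi\in V_b$ that is not quasi-monomial. Then $F(U(p))\subset U(p)$ for all sufficiently late free centres $p$ of $\xi$.*

*Proof.* The point $\xi$ is fixed. Choose a free centre $p_0$ of $\xi$ such that the closure of $O=U(p_0)$ contains no other preimage of $\xi$. Choose $N$ with $v_n\in O$ for all $n\ge N$.

Let $A=U(p)\subset O$ be so small that $v_N\notin A$, $F(\partial O)\cap A=\emptyset$ and $F(A)\subset O$. Let $a$ be the boundary point of $A$.

The set $A'=O\cap F^{-1}(A)$ is a union of components of $F^{-1}(A)$. Each of them maps onto $A$, because $F$ is open and proper. So each contains a preimage of $\xi$, and therefore $A'$ is connected.

It contains $\xi\in A$. It also contains some $v_n\notin A$, since the orbit enters $A$ after time $N$. Hence $a\in A'$, that is, $F(a)\in A$.

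The boundary of $F(A)$ is contained in $\{F(a)\}\subset A$. The connected set $V_b\setminus A$ misses this boundary and is not contained in $F(A)\subset O$. So it is disjoint from $F(A)$. ∎

The next proof is the fixed point argument for trees from [FJ2].

**Lemma 10.** *Every $V_b$ contains a divisorial point that is not erratic.*

*Proof.* By surjectivity in (F3), we may assume that $b$ is fixed by the base map of an iterate $F$. Root $V_b$ at a divisorial point $a$. If $F(a)=a$, we are done.

Otherwise $F(u)>u$ holds at $u=a$. Whenever it holds at $u$, it holds near $u$ on $[u,F(u)]$. Take a maximal segment $[a,\xi)$ on which it holds. Continuity gives $F(\xi)\ge\xi$, and maximality gives $F(\xi)=\xi$.

If $\xi$ is quasi-monomial, there is a fixed divisorial point by Lemma 6. Otherwise $\xi$ is an end, and $F$ maps a terminal segment injectively onto a segment ending at $\xi$. So $F(u)\in(u,\xi]$ for all $u\in[a,\xi)$ near $\xi$. The orbit of a divisorial such $u$ is monotone, hence convergent. ∎

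### 7.3 Linear recurrences force convergence

**Proposition 11.** *Let the base map of $F$ fix $b$ with $e\ge2$. Let $v\in V_b$ be divisorial, and put $v_n=F^n(v)$. If $(v_n(D))_n$ is recurrent for every vertical $D$, then $v$ is not erratic.*

*Proof.* Suppose that $v$ is erratic.

*Step 1: for each snc model $Y$, the sequence $\operatorname{ret}_Y(v_n)$ is eventually periodic.*

By SML, the set of components $E$ with $v_n(E)>0$ is eventually periodic in $n$. Restrict to an arithmetic progression on which this set is constant. If it is a single component, then $\operatorname{ret}_Y(v_n)$ is constant. Otherwise $v_n\in U(z)$ for a fixed node $z\in E$, and $\operatorname{ret}_Y(v_n)$ is determined by $\theta_n=v_n(E)$.

The sequence $\theta_n$ is bounded and recurrent, so
$$\theta_n=\sum_ja_j\zeta_j^n+o(1),\qquad|\zeta_j|=1.$$
Split the progression into finitely many progressions of a difference $P$ for which $(\zeta_j^P)_j$ generates a dense subgroup of a connected torus. Fix one of these. The limit set of $\theta_n$ along it is a compact interval $J$, and every further subprogression has the same limit set.

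Suppose $J$ has a rational interior point $a$. On a subdivision of the edge of $z$ there is a divisor $D$ with $w(D)=\max(w(E)-a,0)$ for $w\in U(z)$. Then $v_n(D)$ is infinitely often zero and infinitely often nonzero on every subprogression. This contradicts SML. So $\theta_n$ has a limit $\theta_\infty$ along our progression.

If $\theta_n$ is not eventually equal to $\theta_\infty$, SML gives a subprogression on which it never is. Let $\xi$ be the point of the closed edge with $\xi(E)=\theta_\infty$. Any snc model $Y'\to Y$ subdivides the edge at finitely many points, and along this subprogression $\theta_n$ eventually avoids their parameters. So
$$\operatorname{ret}_{Y'}(v_n)=\operatorname{ret}_Y(v_n)\to\xi.$$
Hence $v_n\to\xi$ along a progression, contrary to $v$ being erratic. This proves Step 1. In particular every sequence $v_n(D)$ is eventually periodic.

*Step 2: no periodic point is a cluster point of $(v_n)$.*

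Suppose $\xi$ is a cluster point of period $P$. Fix $D$, and let $P_D$ be an eventual period of $v_n(D)$. This sequence takes finitely many values. So by continuity there are arbitrarily large $n$ with
$$v_{n+j}(D)=F^j(\xi)(D)\qquad(0\le j\le P+P_D).$$
It follows that $v_n(D)$ is eventually $P$-periodic. Since $P$ is independent of $D$, the sequence $(v_{nP})$ converges, a contradiction.

*Step 3: contraction.*

Let $c_1,\dots,c_s\in V_b$ be the critical branches of $F$, and choose $G$ with $\delta^s<e^G$. Each $c_i$ has a neighbourhood $O_i$ which the orbit eventually visits at most once in any $G$ consecutive steps. This follows from Step 2 if $c_i$ is periodic, and from continuity if it is not.

Choose an snc model $Y$ containing the Gauss point such that the fibre of $\operatorname{ret}_Y$ through $c_i$ lies in $O_i$ for each $i$. Every other fibre of $\operatorname{ret}_Y$ meets $T$ in at most one point.

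Let $P$ be an eventual period of $\operatorname{ret}_Y(v_n)$. For large $n$, the segment $[v_n,v_{n+P}]$ lies in one fibre of $\operatorname{ret}_Y$. By (3),
$$\operatorname{dist}(v_{n+G},v_{n+G+P})\le\delta^se^{-G}\operatorname{dist}(v_n,v_{n+P}).$$
So $(v_{nP})$ is Cauchy. It converges by (F1) and (F4), a contradiction. ∎

### 7.4 Proof of (1)

**Necessity.** We show that a stable model $Y$ has no erratic fibre component. Suppose $v\in\Gamma(Y)$ is erratic. Choose an iterate $F$ such that $F(v)$ lies over a fixed point $b$ of its base map. Then $e\ge2$, and $F$ is stable on $Y$.

The orbit $v_n=F^n(v)$ is infinite, so $v_n$ is eventually centred at a closed point $z_n\in Y$. By Lemma 1(c), $F$ is regular at $z_n$, so $F(z_n)=z_{n+1}$. Passing to a further iterate, we may assume that the $z_n$ are eventually distinct or eventually constant.

Let $D$ be a vertical divisor on an snc model $Y'\to Y$. We claim that there is a model $Y''\to Y'$ on which $F$ is regular at the centre of $v_n$ for all large $n$.

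If the $z_n$ are distinct, take $Y''=Y'$. If $z_n=z$ for large $n$, consider the germ of $F$ at $z$. It is non-invertible, because $F^*x=x^e\cdot\text{unit}$. The germ $(Y,z)$ is smooth or a rational singularity, so it is not a cusp. Apply the Gignac–Ruggiero theorem to a modification dominating $Y'$ on which some $v_n$ centred at $z$ appears as a curve. This proves the claim.

For large $n$ and every $\mathbb Q$-divisor $D'$ in the fibre of $Y''$ over $b$, we now have
$$v_{n+1}(D')=e^{-1}v_n(F^*D'),$$
with the pullback taken on $Y''$ itself. These divisors form a finite-dimensional space. By Cayley–Hamilton, $v_n(D)$ is recurrent. This contradicts Proposition 11.

**Sufficiency.** Let $B_1$ be the set of points that eventually land on superattracting cycles, and put $B_0=B\setminus B_1$. Both sets are totally invariant, so we can arrange condition (1) over each separately.

Over $B_0$, every chain meets a trap, by Proposition 5 and the argument for infinite base orbits in §5.4. So Proposition 2 applies.

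Over $B_1$, consider the finitely many contracted curves $v$ of $X$. For each $v$ with infinite orbit, we construct an open set $W_v$ with the following properties:

- $f(W_v)\subset W_v$ and $W_v\cap\Gamma(X)=\emptyset$;
- $\partial W_v$ is a finite set of divisorial points;
- the orbit of $v$ enters $W_v$.

By hypothesis, $f^{nP}(v)\to\xi$ for some $P$. If $\xi$ is quasi-monomial, apply Lemma 7 to a tail of the orbit. Otherwise Lemma 9 gives arbitrarily small neighbourhoods $A=U(p)$ of $\xi$ with $f^P(A)\subset A$. Put $W_v=\bigcup_{0\le j<P}f^j(A)$. This set misses $\Gamma(X)$ when $A$ is small, and its boundary lies in $\bigcup_{j<P}f^j(\partial A)$.

Let $W=\bigcup W_v$. Over $B_1$, let $\Gamma$ consist of $\Gamma(X)$, the set $\partial W$, and all points outside $W$ in the orbits of the contracted curves. Only finitely many points have been added, so $\Gamma$ defines a model dominating $X$.

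We have $\Gamma\cap W=\emptyset$. Since $f(\overline W)\subset\overline W$, we also have $f(\Gamma)\subset\Gamma\cup W$. Finally $\partial W\subset\Gamma$, so $W$ is a union of components of $V\setminus\Gamma$. Hence condition (1) holds. ∎

### 7.5 Proof of (2)

Two models share all but finitely many fibre components, and a stable model has no erratic ones. This gives necessity.

Conversely, remove the finitely many erratic points from $\Gamma(X)$. In each affected fibre, add a non-erratic point given by Lemma 10. Then apply part (1) to the resulting model. ∎

### 7.6 Proof of (3)

If $\pi:\hat Y\to Y$ is a stable model, then
$$(f^n_Y)^*=\pi_*(f^*_{\hat Y})^n\pi^*,$$
and this sequence satisfies a linear recurrence.

Conversely, assume the recurrences. By part (1), it suffices to show that no divisorial point $v$ over a superattracting periodic point $b$ is erratic. Let $F$ be the return map and $v_n=F^n(v)$. We may assume $v_0\neq v_1$.

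Given a vertical divisor $D$, choose an snc model $Y$ carrying $D$, $v_0$ and $v_1$. By Zariski's lemma, there is a $\mathbb Q$-divisor $Z$ in the fibre over $b$ with
$$Z\cdot v_0=1/m(v_0),\qquad Z\cdot v_1=-1/m(v_1),$$
and with $Z\cdot E=0$ for every other fibre component $E$.

The coefficient in $(F^n)^*D$ of a component $E$ over $b$ is $m(E)\,e^nF^n(E)(D)$. Therefore
$$(F^n)^*D\cdot Z=e^n\big(v_n(D)-v_{n+1}(D)\big).$$
The left side is recurrent. Dividing by $e^n$ and summing shows that $v_n(D)$ is recurrent. By Proposition 11, $v$ is not erratic. ∎

## 8. Proof of Corollary D

**Proposition 12.** *Let the base map of $F$ fix $b$ with $e\ge2$. Suppose that $e\ge\delta$, or that $F$ is polynomial in $y$. Then $V_b$ contains no erratic point.*

*Proof.* If $\delta=1$, then $F$ is a contraction and all divisorial orbits converge. So assume $\delta\ge2$.

*Step 1: reduction to a totally invariant point.*

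Let $K_n$ be the set of points of the Berkovich line over $\mathbb K$ where the fibre component of $F^n$ has local degree $\delta^n$. These sets are decreasing and Galois invariant. They are closed and connected by [Fa, §8].

In the polynomial case they all contain $\infty$. If $e\ge\delta$ and some $K_n$ is empty, then $F^n$ is Lipschitz with constant $(\delta^n-1)/e^n<1$, and we are done.

So assume that $K=\bigcap K_n$ is nonempty. Its image in $V_b$ is a compact subtree of the finite tree $T$, and $F$ maps this subtree into itself. It therefore contains a fixed point $\xi$.

The lifts of $\xi$ form a finite subset of $K$, which $\tilde F$ maps into itself. Each of them is the only preimage of its image. So $\tilde F$ permutes them, and $F^{-1}(\xi)\cap V_b=\{\xi\}$.

*Step 2: order.*

Root $V_b$ at $\xi$. A *disc at $u$* is a component of $V_b\setminus\{u\}$ not containing $\xi$. Its image under $F$ is open and connected, omits $\xi$, and has boundary $\{F(u)\}$. So the image is a disc at $F(u)$. In particular $F$ preserves the order.

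Write $u_n=F^n(u)$. Call $u$ *returning* if $u_n$ and $u_{n'}$ are comparable for some $n\neq n'$. The orbit of a returning point is monotone along a progression, so it converges to a periodic orbit. If $u\le u'$ and $u'$ is returning, then so is $u$.

Let $v$ be divisorial and not returning. The returning points of $[\xi,v]$ form an initial segment. Let $u$ be its endpoint.

*Case 1: $u$ is returning.*

Let $A$ be the disc at $u$ containing $v$, and put $A_n=F^n(A)$. We claim that the discs $A_n$ are pairwise disjoint.

Otherwise $A_{n'}\subset A_n$ for some $n\ne n'$. For $u'\in(u,v]$ close to $u$, both $u'_n$ and $u'_{n'}$ would then lie on $[\xi,v_{n'}]$. So $u'$ would be returning, a contradiction.

A disc meeting a finite subtree contains one of its endpoints. So each skeleton $\Sigma_Y$ meets only finitely many $A_n$, and $\operatorname{ret}_Y(v_n)=\operatorname{ret}_Y(u_n)$ for large $n$. Thus $(v_n)$ converges to the same periodic orbit as $(u_n)$.

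*Case 2: $u$ is not returning.*

Then $u\in(\xi,v]$ is quasi-monomial. Its iterates are pairwise incomparable, so only finitely many lie in any given finite subtree.

Choose an snc model $Y$ containing the Gauss point, on which the exceptions in Lemma 3 for $F$ are blown up and the critical branches are transverse to the fibre at free points. For large $n$ we have $u_n\notin\Sigma_Y\cup T$. So $u_n$ has a good non-critical last free centre $p_n$, and $U(p_n)$ misses $T$. Since $\xi\in T$, the set $U(p_n)$ is a disc. It contains $u_n$, and hence $v_n$.

By Corollary 4, $F(U(p_n))\subset U(p_{n+1})$ for large $n$. So for $u'<u$ close enough to $u$, we have $u'_n\in U(p_n)$ for all large $n$.

The point $u'$ is returning. Hence, for some $P\geq1$, the discs $U(p_n)$ and $U(p_{n+P})$ meet for all large $n$. Then $[v_n,v_{n+P}]$ lies in their union and misses $T$. By (3), its length decreases geometrically, so $(v_{nP})$ converges. ∎

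Apply Proposition 12 to the return map of each superattracting cycle, for which $\delta=d^{\,r}$. In cases (1) and (2) of Corollary D there are no erratic points, and Theorem C(1) applies.

Under the last hypothesis of Corollary D, erratic points can lie only over totally invariant cycles. These contain at most two points of $B$ in total. So only finitely many fibre components of $X$ are erratic, and Theorem C(2) applies. ∎
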